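# A necessary and sufficient condition for Trudinger–Moser and Adams inequalities under a lower Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complete noncompact manifold with Ricci curvature bounded below, we determine exactly which exponents are admissible in the Trudinger–Moser inequality and in the Adams inequalities of all orders. The criterion is a uniform Dini condition on the volumes of small balls, and it is the same for every order. It gives the sharp exponent and decides whether that exponent is itself admissible. Both cases occur. When the injectivity radius is positive, it yields the critical Adams inequality of every order, previously known under these hypotheses for orders one and two.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian $n$-manifold without boundary, $n\ge2$, and
$$\mathrm{Ric}\ge-(n-1)\kappa^2\qquad\text{for some }\kappa>0. \tag{1.1}$$
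Let $V(x,r)$ be the volume of the ball $B(x,r)$, let $b_n$ be the volume of the Euclidean unit ball, and put
$$\theta(x,r)=\frac{V(x,r)}{b_nr^n},\qquad \Theta(M)=\lim_{r\to0}\,\inf_{x\in M}\theta(x,r)\in[0,1].$$
The limit exists by the Bishop–Gromov theorem.

Fix an integer $1\le m<n$ and write $m=2j+\ell$ with $\ell\in\{0,1\}$. Set
$$L=-\Delta,\qquad D^m=\nabla^\ell L^j,\qquad k=j+\ell,\qquad p=\frac nm,\qquad q=\frac n{n-m}.$$
The sharp Euclidean exponent of Moser [Mo] and Adams [A] is
$$\beta_{n,m}=\frac1{b_n\gamma^q},\qquad\text{where}\quad \gamma=\frac{\Gamma\big(\frac{n-m+\ell}2\big)}{2^m\pi^{n/2}\,\Gamma(k)}.$$
In particular $\beta_{n,1}=n(nb_n)^{1/(n-1)}$ is Moser's constant $\alpha_n$.

Let $\Phi(t)=\sum_{i\ge\lceil p\rceil-1}t^i/i!$. For $a,\tau>0$ define
$$S_m(a,\tau)=\sup\Big\{\int_M\Phi\big(a^{q-1}\beta_{n,m}|u|^q\big)\ :\ u\in C_c^\infty(M),\ \|D^mu\|_p^p+\tau\|u\|_p^p\le1\Big\}.$$
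The value $a=1$ corresponds to the Euclidean critical exponent. By Fatou's lemma, the supremum is unchanged if $C_c^\infty(M)$ is replaced by its closure in this norm. For $m=1$ that closure is $W^{1,n}(M)$.

### Previously known results

* Yang [Y, Theorem 2.3] assumed (1.1) and $\mathrm{inj}(M)>0$. He proved the first-order inequality for $a<1$, under the constraint $\|\nabla u\|_n+\tau\|u\|_n\le1$ with $\tau$ large. For higher $m$ he obtained a small, non-sharp exponent, assuming bounds on the Ricci tensor and its derivatives [Y, Theorem 2.6].
* Kristály [K] showed that, under (1.1), the first-order inequality holds for *some* exponent if and only if $\inf_xV(x,1)>0$.
* Under (1.1) and $\mathrm{inj}(M)>0$, the critical case $a=1$ was treated for $m=1$ by Li and Lu [LL1, LL2]. It was proved for $m=1,2$ by Morpurgo and Qin [MQ2, Theorem 2].
* Fontana, Morpurgo and Qin [FMQ, Theorem 2] proved the case $a=1$ for all $m$. They assumed $\mathrm{Ric}\ge0$, Euclidean volume growth, $\mathrm{inj}(M)>0$, and bounds on the curvature tensor and one or two of its derivatives. Under the first two assumptions alone, they obtained inequalities with $a$ equal to the asymptotic volume ratio, for $m$ even or $m\le n/2$.
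* Antonelli, Pasqualetto, Pozzetta and Semola [APPS] showed that $\Theta(M)$ determines the isoperimetric constant for small volumes. Using symmetrization, Bronstein [B, Theorem A] states the first-order inequality for $a\le\Theta(M)$ on noncollapsed spaces with positive Cheeger constant. Proposition 4 below shows that the endpoint $a=\Theta(M)$ in that statement needs an additional hypothesis.

### New results

Define
$$\mathcal D(a)=\sup_{x\in M}\int_0^1\big(a-\theta(x,r)\big)_+\frac{dr}r .$$

**Theorem 1.** *Assume only (1.1). For every integer $1\le m<n$ and all $a,\tau>0$,*
$$S_m(a,\tau)<\infty\quad\Longleftrightarrow\quad \mathcal D(a)<\infty .$$
*Either condition implies that, for some $v>0$,*
$$V(x,1)\ge v\qquad\text{for all }x\in M. \tag{1.2}$$
*Moreover, whenever (1.2) holds, there is $C=C(n,\kappa,v,a,\tau)$ such that*
$$C^{-1}e^{I}\le 1+S_m(a,\tau)\le Ce^{I},\qquad I:=n\sup_{x\in M}\int_0^1\Big[\Big(\frac a{\theta(x,r)}\Big)^{q-1}-1\Big]_+\frac{dr}r. \tag{1.3}$$

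In particular, the set of admissible $a$ does not depend on $m$ or $\tau$.

**Corollary 2.** *Under (1.1), $S_m(a,\tau)$ is finite for $a<\Theta(M)$ and infinite for $a>\Theta(M)$. Thus, if $\Theta(M)>0$, the sharp exponent is*
$$\Theta(M)^{m/(n-m)}\,\beta_{n,m},$$
*and it is admissible if and only if $\mathcal D(\Theta(M))<\infty$.*

**Corollary 3.** *If (1.1) holds and $\mathrm{inj}(M)\ge i_0>0$, then $S_m(1,\tau)\le C(n,\kappa,i_0,\tau)$ for every $1\le m<n$ and every $\tau>0$. The exponent $\beta_{n,m}$ cannot be increased.*

**Proposition 4.** *For every $n\ge2$ and $\Theta\in(0,1]$ there are manifolds $M_1,M_2$ satisfying (1.1) and (1.2), with zero injectivity radius, positive Cheeger constant and $\Theta(M_1)=\Theta(M_2)=\Theta$, such that for all $m$ and $\tau$*
$$S_m(\Theta,\tau)<\infty\ \text{ on }M_1,\qquad S_m(\Theta,\tau)=\infty\ \text{ on }M_2.$$

Taking $\Theta=1$ shows that positive injectivity radius is not necessary for the Euclidean critical inequality. It also shows that the subcritical inequalities together do not imply the critical one.

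The main new statements are the equivalence and the two-sided bound in Theorem 1, which are new already for $m=1$, the sharp exponent for $m\ge2$, and Corollary 3 for $m\ge3$. I claim no novelty for the cases $m=1$, $a\ne\Theta(M)$ of Corollary 2, which are accessible through [APPS] and symmetrization.

### Method

We follow Adams' scheme [A]: a potential representation, an estimate of O'Neil type, and the Adams–Garsia lemma. The use of integral rather than pointwise conditions on the kernel appears in [MQ1].

The main new ingredient is Proposition 7. It says that the kernel inverting $D^m$ equals the Euclidean kernel divided by $\theta(x,d(x,y))$, up to an error that is *summable over all scales*. We compare the heat kernel with a transplanted Gaussian by Duhamel's formula, as Cheeger and Yau did [CY], but we normalize the Gaussian to have mass one. The error is then controlled by the defect in the Laplacian comparison theorem, whose scale-invariant total mass is bounded. For related large-distance asymptotics when $\mathrm{Ric}\ge0$, see [FMQ] and its references.

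## 2. Preliminaries

Constants $C,c>0$ and terms $O(1)$ depend only on $n,\kappa$ and, when these are in play, on $v,a,\tau$ and on fixed auxiliary functions and exponents. Integrals over $M$ are taken with respect to volume unless another measure is shown, and $|E|$ denotes the volume of $E$. Once a point $x$ is fixed, we write $r=d(x,\cdot)$. Let $P_t=e^{-tL}$, with kernel $H_t$.

We use three classical facts, valid under (1.1).

**(F1) Comparison.** Let $V_\kappa(\rho)$ be the volume of a ball of radius $\rho$ in the space form of curvature $-\kappa^2$. Then $\theta_\kappa(x,\rho):=V(x,\rho)/V_\kappa(\rho)$ is nonincreasing in $\rho$ and at most $1$. The function $V(x,\cdot)$ is locally Lipschitz, with $\partial_\rho V\le nb_n\rho^{n-1}e^{(n-1)\kappa\rho}$. In the sense of distributions, $\Delta r^2\le 2n+2(n-1)\kappa r$.

**(F2) Heat kernel bounds** [LY, D]. For $0<t\le1$ and $i=0,1$,
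$$|\nabla_y^iH_t(y,z)|\le Ct^{-i/2}V(y,\sqrt t)^{-1}e^{-c\,d(y,z)^2/t}.$$

**(F3) Finite propagation speed** [CGT]. The operator $\cos(s\sqrt L)$ enlarges supports by distance at most $|s|$.

Call a Borel function $\Psi$ on $[0,\infty)$ *rapidly decreasing* if $(1+\lambda)^N\Psi(\lambda)$ is bounded for every $N$.

**Lemma 5.** *If $\Psi$ is rapidly decreasing and $f\in L^2$ has compact support, then for $i=0,1$,*
$$|\nabla^i\Psi(L)f(y)|\le C_\Psi V(y,1)^{-1/2}\int_M|f(z)|\,V(z,1)^{-1/2}\,dz .$$

*Proof.* By (F1), (F2) and the $L^2$-contractivity of $P_t$, for all $t>0$,
$$\|\nabla^i_yH_t(y,\cdot)\|_2\le C\min(t,1)^{-n/4-i/2}V(y,1)^{-1/2}.$$
Hence $R=(1+L)^{-n}=\Gamma(n)^{-1}\int_0^\infty t^{n-1}e^{-t}P_t\,dt$ satisfies $|\nabla^iRw(y)|\le CV(y,1)^{-1/2}\|w\|_2$. By duality, $\|Rf\|_2\le C\int|f|\,V(\cdot,1)^{-1/2}$. Now write $\Psi(L)=R\,[(1+L)^{2n}\Psi(L)]\,R$, where the middle factor is bounded on $L^2$. ∎

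**From here to the end of Section 4, assume (1.2).** By (F1), for $0<\rho\le1$,
$$c\le\theta(x,\rho)\le C,\qquad |\theta(x,\rho)-\theta_\kappa(x,\rho)|\le C\rho,\qquad \operatorname{Var}_{(0,1]}\theta(x,\cdot)\le C. \tag{2.1}$$
The last bound holds because $\theta(x,\cdot)$ is a product of two bounded monotone functions. Also, for fixed $b>-n$ and $c>0$,
$$\int_{B(x,\rho)}r^b\le C\rho^{n+b}\quad(\rho\le1),\qquad \int_Mr^be^{-cr^2/t}\le Ct^{(n+b)/2}\quad(t\le4). \tag{2.2}$$
Fact (F2) becomes
$$|\nabla^iH_t(y,z)|\le Ct^{-(n+i)/2}e^{-c\,d(y,z)^2/t}\qquad(t\le1,\ i=0,1), \tag{2.3}$$
with the gradient in either variable. By Schur's test and interpolation, for $t\le1$ and $1\le b\le b'\le\infty$,
$$\|\nabla P_t\|_{b\to b}\le Ct^{-1/2},\qquad \|P_t\|_{b\to b'}\le Ct^{-\frac n2(\frac1b-\frac1{b'})}. \tag{2.4}$$

A *field* means a function if $\ell=0$ and a vector field if $\ell=1$. For a field $F$ put
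$$Q_tF(y)=\int_M\langle\nabla_z^\ell H_t(y,z),F(z)\rangle\,dz,\qquad TF=\frac1{\Gamma(k)}\int_0^1t^{k-1}Q_tF\,dt .$$
Since $2k=m+\ell$, (2.3) shows that the kernel of $T$ satisfies
$$K(y,z)=\frac1{\Gamma(k)}\int_0^1t^{k-1}\nabla^\ell_zH_t(y,z)\,dt,\qquad |K(y,z)|\le C\,d(y,z)^{m-n}e^{-c\,d(y,z)^2}. \tag{2.5}$$

For $u\in C_c^\infty(M)$ we have $Q_tD^mu=L^kP_tu$. The spectral theorem therefore gives
$$u-TD^mu=\sum_{i=0}^{k-1}\frac{L^iP_1u}{i!}.$$
By (2.4), $LP_t=(\nabla P_{t/2})^*\nabla P_{t/2}$ has norm at most $C/t$ on $L^p$, and $P_{1/2}$ maps $L^p$ to $L^\infty$. Hence
$$\|u-TD^mu\|_\infty\le C\|u\|_p. \tag{2.6}$$

**Lemma 6.** *Fix $x$, and let $F$ be a field with $|F|\le r^{-m}$. For $0<t\le1$,*
$$|Q_tF|\le Ct^{-\ell/2}\min(r^{-m},t^{-m/2}),\qquad |\nabla Q_tF|\le Ct^{-k-1/2}.$$

*Proof.* By (2.3), for the first estimate it suffices to bound $t^{-n/2}\int e^{-c\,d(y,z)^2/t}r(z)^{-m}dz$. Splitting at $r(z)=\sqrt t$ and using (2.2) gives the bound $Ct^{-m/2}$.

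Next, the region $r(z)\ge r(y)/2$ contributes at most $Cr(y)^{-m}$. On its complement, $d(y,z)^2\ge r(y)^2/8+r(z)^2/2$. So the complement contributes at most $Ct^{-m/2}e^{-c\,r(y)^2/8t}\le Cr(y)^{-m}$.

The gradient estimate follows from $Q_t=P_{t/2}Q_{t/2}$ and (2.4). ∎

## 3. The kernel estimate

Fix $x\in M$ and write $\theta(\rho)=\theta(x,\rho)$. Let $\xi=1$ if $\ell=0$, and $\xi=-\nabla r$ if $\ell=1$.

**Proposition 7.** *Uniformly in $x$,*
$$\int_{B(x,1)}r^{-m}\,\Big|K(x,\cdot)-\frac{\gamma\, r^{m-n}}{\theta(r)}\,\xi\Big|\le C .$$

*Proof.* Put
$$G_s=(4\pi s)^{-n/2}e^{-r^2/4s},\qquad Z(s)=\int_MG_s,\qquad h_s=\frac{G_s}{Z(s)}.$$
By (2.1) and (2.2), $c\le Z\le C$ on $(0,4]$.

**Step 1: the defect measure.** Let $\nu=2n\,\mathrm{vol}-\Delta r^2$. By (F1), $\mu=\nu+2(n-1)\kappa r\,\mathrm{vol}$ is a nonnegative Radon measure, and $|\nu|\le\mu+Cr\,\mathrm{vol}$. For compactly supported Lipschitz $\psi$,
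$$\int\psi\,d\nu=\int_M\big(2n\psi+\langle\nabla r^2,\nabla\psi\rangle\big).$$
Testing with cutoffs shows that $\mu(B(x,\rho))\le Ce^{C\rho}$. So the identity extends to Lipschitz $\psi$ for which $|\psi|+|\nabla\psi|$ has Gaussian decay.

Take $\psi=G_sw$ with $w$ bounded and Lipschitz. Since
$$\nabla G_s=-\frac{G_s}{4s}\nabla r^2,\qquad \partial_sG_s=\Big(\frac{r^2}{4s^2}-\frac n{2s}\Big)G_s,$$
we obtain
$$\int_M\big(w\,\partial_sG_s+\langle\nabla G_s,\nabla w\rangle\big)=-\frac1{4s}\int G_sw\,d\nu. \tag{3.1}$$
With $w=1$ this gives $Z'(s)=-\frac1{4s}\int G_s\,d\nu$. Since $|\nu|\le\nu+Cr\,\mathrm{vol}$, (2.2) yields
$$\frac1s\int G_s\,d|\nu|\le-4Z'(s)+Cs^{-1/2}.$$
As $Z$ is bounded, it follows that $\int_0^4\int G_s\,d|\nu|\,\frac{ds}s\le C$. Moreover,
$$\int_0^4G_s\frac{ds}s=2(4\pi)^{-n/2}r^{-n}\int_{r/2}^\infty z^{n-1}e^{-z^2/4}dz\ge c\,r^{-n}e^{-r^2/8}.$$
By Tonelli's theorem, $\nu$ has no atom at $x$, and
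$$\int r^{-n}e^{-r^2/8}\,d|\nu|\le C. \tag{3.2}$$

Let $W(z)=z+z^{-m}\ge1$, and define
$$\varepsilon(s)=\frac1s\int W(r/\sqrt s)\,G_s\,d|\nu|.$$
Because $m<n$,
$$\int_0^1W(r/\sqrt s)\,G_s\frac{ds}s=2(4\pi)^{-n/2}r^{-n}\int_r^\infty W(z)z^{n-1}e^{-z^2/4}dz\le Cr^{-n}e^{-r^2/8}.$$
Together with (3.2), this gives
$$\int_0^1\varepsilon(s)\,ds\le C. \tag{3.3}$$

**Step 2: comparing $H_t(x,\cdot)$ with $h_t$.** Fix $t\in(0,1]$ and a smooth compactly supported field $F$ with $|F|\le r^{-m}$. Put $\psi=F$ if $\ell=0$, and $\psi=-\operatorname{div}F$ if $\ell=1$. For $0<s<t$ let
$$w_s=Q_{t-s}F=P_{t-s}\psi,\qquad \bar w(s)=\int_Mh_sw_s .$$
The functions $w_s$ and $\partial_sw_s=-\Delta w_s$ are bounded uniformly in $s$, and each $w_s$ is Lipschitz. The probability densities $h_s$ concentrate at $x$ as $s\to0$. Therefore
$$\bar w(0+)=Q_tF(x),\qquad \bar w(t-)=\int_M\langle\nabla^\ell h_t,F\rangle .$$
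Integration by parts, (3.1) and the formula for $Z'$ give
$$\bar w'(s)=-\frac1{4sZ(s)}\int G_s\,\big(w_s-\bar w(s)\big)\,d\nu .$$

Suppose that $|w_s-c_0|\le A\,W(r/\sqrt s)$ for some numbers $c_0$ and $A$. Then $|\bar w(s)-c_0|\le CA$ by (2.2), and so $|\bar w'(s)|\le CA\,\varepsilon(s)$. Lemma 6 allows the following choices.

* For $s\le t/2$, take $c_0=w_s(x)$ and $A=Ct^{-k-1/2}s^{1/2}$.
* For $s>t/2$, take $c_0=0$ and $A=C(t-s)^{-\ell/2}s^{-m/2}$.

In both cases $A\le Ct^{-k}(s/(t-s))^{1/2}$. Integrating in $s$ and taking the supremum over $F$, we get
$$\int_Mr^{-m}\big|\nabla^\ell\big(H_t(x,\cdot)-h_t\big)\big|\le Ct^{-k}\int_0^t\Big(\frac s{t-s}\Big)^{1/2}\varepsilon(s)\,ds .$$
Set $\widetilde K=\Gamma(k)^{-1}\int_0^1t^{k-1}\nabla^\ell h_t\,dt$. Since $\int_s^\infty(s/(t-s))^{1/2}\,\frac{dt}t=\pi$, (3.3) yields
$$\int_Mr^{-m}\,|K(x,\cdot)-\widetilde K|\le C. \tag{3.4}$$

**Step 3: replacing $Z$ by $\theta$.** Integration by parts in the radius gives
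$$Z(t)=\int_0^\infty\theta(z\sqrt t)\,\varpi(z)\,dz,\qquad \varpi(z)=\tfrac12b_n(4\pi)^{-n/2}z^{n+1}e^{-z^2/4},$$
and $\int_0^\infty\varpi=1$. Let $\vartheta(\rho)=\theta(\min(\rho,1))$. Since $\theta(\rho)\le e^{C\rho}$, replacing $\theta$ by $\vartheta$ in this formula causes an error of at most $Ct$ for $t\le1$.

By the variation bound in (2.1),
$$\int_0^\infty|\vartheta(z'\sqrt t)-\vartheta(z\sqrt t)|\frac{dt}t\le C\,|\log(z'/z)| .$$
Average this over $z'$ with weight $\varpi$. As $Z$ and $\vartheta$ are bounded below,
$$\int_0^1\Big|\frac1{Z(t)}-\frac1{\vartheta(z\sqrt t)}\Big|\frac{dt}t\le C(1+|\log z|)\qquad(z>0). \tag{3.5}$$

A direct computation gives $\Gamma(k)^{-1}t^k\nabla^\ell G_t=r^{m-n}\omega(r/\sqrt t)\,\xi$, where
$$\omega(z)=\frac{z^{n-m+\ell}e^{-z^2/4}}{2^\ell(4\pi)^{n/2}\Gamma(k)},\qquad \int_0^\infty\omega(r/\sqrt t)\frac{dt}t=\gamma .$$
For $r<1$, the part $t>1$ of the last integral is at most $Cr^{n-m}$. Hence, on $B(x,1)$,
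$$r^{-m}\Big|\widetilde K-\frac{\gamma r^{m-n}}{\theta(r)}\xi\Big|\le r^{-n}\int_0^1\omega(r/\sqrt t)\Big|\frac1{Z(t)}-\frac1{\vartheta(r)}\Big|\frac{dt}t+Cr^{-m}.$$
Integrate over $B(x,1)$, using $\partial_rV\le Cr^{n-1}$, and substitute $r=z\sqrt t$. By (3.5), the result is at most
$$C\int_0^\infty\omega(z)(1+|\log z|)\frac{dz}z+C\le C .$$
Together with (3.4), this proves the proposition. ∎

We record the consequences that we need. Put $\beta=a^{q-1}\beta_{n,m}$, and for $0<\rho\le1$ let
$$J(x,\rho)=\int_{\{\rho<r<1\}}r^{-n}\theta(r)^{-q},\qquad I(x,\rho)=n\int_\rho^1\Big[\Big(\frac a{\theta(s)}\Big)^{q-1}-1\Big]\frac{ds}s .$$
We have $\partial_sV=b_n(ns^{n-1}\theta+s^n\theta')$, and $\int_\rho^1\theta^{-q}\theta'\,ds=O(1)$ by (2.1). Thus
$$\beta\gamma^qJ(x,\rho)=n\log\frac1\rho+I(x,\rho)+O(1). \tag{3.6}$$
Both kernels in Proposition 7 are $O(r^{m-n})$, and $(m-n)(q-1)=-m$. The mean value theorem, Proposition 7 and (2.5) therefore give
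$$\int_{\{r>\rho\}}|K(x,\cdot)|^q=\gamma^qJ(x,\rho)+O(1). \tag{3.7}$$
Finally,
$$\sup_{x,\rho}I(x,\rho)\le I\le\sup_{x,\rho}I(x,\rho)+C. \tag{3.8}$$
The first inequality is clear. For the second, replace $\theta$ by $\theta_\kappa$, which changes the integrals by $O(1)$ in view of (2.1). The function $(a/\theta_\kappa(x,s))^{q-1}-1$ is nondecreasing in $s$. So the integral of its positive part is the supremum of its integrals over the intervals $[\rho,1]$.

## 4. The upper bound in (1.3)

Assume $I<\infty$. The constants below do not depend on $I$. Let $u\in C_c^\infty(M)$ and $f=D^mu$, with $\|f\|_p^p+\tau\|u\|_p^p\le1$. Stars denote decreasing rearrangements. Note that $M$ has infinite volume by (1.2).

For $s\ge0$ choose a set $A_s$ of volume $e^{-s}$ on which $|f|$ takes its largest values. Put
$$\sigma(s)=\|f\|_{L^p(A_s)}\in[0,1],\qquad U(t)=\beta^{1/q}u^*(e^{-t}).$$

**Step 1.** We claim that there is a constant $B\ge1$ such that, with $N_s=s+I+B$,
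$$U(t)\le N_s^{1/q}\big(1-\sigma(s)^p\big)^{1/p}+B(1+t-s)^{1/q}\sigma(s)\qquad(0\le s\le t). \tag{4.1}$$

Write $\sigma=\sigma(s)$, $f_1=f\mathbf 1_{A_s}$, $f_2=f-f_1$ and $\rho=e^{-s/n}$. Then $|f_2|\le\sigma e^{s/p}=\sigma\rho^{-m}$. By (2.5), the ball $B(x,\rho)$ contributes at most $C\sigma$ to $|Tf_2(x)|$. On its complement, use Hölder's inequality and (3.6)–(3.8). With (2.6), this gives at every point
$$\begin{aligned}\beta^{1/q}|u-Tf_1|&\le(s+I+C)^{1/q}\|f_2\|_p+C\tau^{1/p}\|u\|_p+C\sigma\\&\le(s+I+C')^{1/q}(1-\sigma^p)^{1/p}+C\sigma .\end{aligned} \tag{4.2}$$
The second line uses Hölder's inequality for two-term sums and $\|f_2\|_p^p+\tau\|u\|_p^p\le1-\sigma^p$.

If $|Y|\le1$, splitting at distance $|Y|^{1/n}$ gives
$$\sup_{y}\int_Yd(y,z)^{m-n}dz\le C|Y|^{1/p}. \tag{4.3}$$
Let $|E|=e^{-t}$ and $\Omega(z)=\int_E|K(y,z)|\,dy$. By (4.3), $\Omega\le C|E|^{1/p}$, and $\int_Y\Omega\le C|E||Y|^{1/p}$ whenever $|Y|\le1$. Hence
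$$\Omega^*(\lambda)\le C|E|\max(\lambda,|E|)^{-1/q}\qquad(0<\lambda\le1).$$
It follows that
$$\frac1{|E|}\int_E|Tf_1|\le\frac\sigma{|E|}\Big(\int_0^{e^{-s}}\Omega^*(\lambda)^q\,d\lambda\Big)^{1/q}\le C(1+t-s)^{1/q}\sigma .$$
Choose $E$ so that $|u|\ge u^*(e^{-t})$ on $E$, and combine this estimate with (4.2). This proves (4.1).

**Step 2.** We now apply the Adams–Garsia argument. Take $t=s$ in (4.1) and write $B\sigma=(2^{1/p}B)(2^{-1/p}\sigma)$. Hölder's inequality for two-term sums gives
$$U(s)^q\le(N_s+C)\big(1-\tfrac12\sigma(s)^p\big)^{q-1}\le s+I+C-cN_s\sigma(s)^p. \tag{4.4}$$
For $\lambda\ge1$ let
$$E_\lambda=\{t\ge0:\ U(t)^q\ge t+I-\lambda\}.$$
By (4.4), $N_s\sigma(s)^p\le C\lambda$ for $s\in E_\lambda$.

Let $s<t$ both lie in $E_\lambda$, and put $X=1+t-s$. Raise (4.1) to the power $q$, using $(y+z)^q\le y^q+Cy^{q-1}z+Cz^q$. This gives
$$t+I-\lambda\le N_s+CN_s^{1/p}\sigma(s)X^{1/q}+C\sigma(s)^qX .$$
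Consequently,
$$X\le C\lambda+C\lambda^{1/p}X^{1/q}+C(\lambda/N_s)^{q-1}X .$$
If $s\ge C_0\lambda$ with $C_0$ large, the last term is at most $X/2$, and Young's inequality gives $X\le C\lambda$. Thus $E_\lambda\cap[C_0\lambda,\infty)$ has diameter at most $C\lambda$. Hence $E_\lambda$ has Lebesgue measure at most $C\lambda$.

Since $U(t)^q-t-I\le C$ by (4.4), we conclude that
$$\int_0^1e^{\beta u^*(y)^q}dy=e^I\int_0^\infty e^{U(t)^q-t-I}dt\le Ce^I\sum_{\lambda=1}^\infty\lambda e^{-\lambda}\le Ce^I .$$

For $y\ge1$ we have $u^*(y)\le\|u\|_p\le C$. As $q(\lceil p\rceil-1)\ge p$, it follows that $\Phi(\beta u^*(y)^q)\le Cu^*(y)^p$ there. Therefore
$$\int_M\Phi(\beta|u|^q)\le Ce^I+C\|u\|_p^p\le Ce^I .$$
This proves the upper bound. ∎

## 5. Necessity and the lower bound in (1.3)

We construct compactly supported test functions by finite propagation speed. This avoids any need for cutoffs with controlled higher derivatives.

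Fix $\delta=\delta(n,\kappa)\in(0,1/n]$ such that $\delta^2V(x,1)\le V(x,1/2)/4$ for all $x$. This is possible by (F1). Let $\chi\in C_c^\infty(-\delta,\delta)$ be even and nonnegative, with integral one. For $\lambda\ge0$ put
$$\eta(\lambda)=\int\chi(s)\cos(s\sqrt\lambda)\,ds,$$
$$\zeta(\lambda)=\frac{1-\eta(\lambda)}\lambda=\int\chi(s)\int_0^{|s|}(|s|-s')\cos(s'\sqrt\lambda)\,ds'\,ds .$$
Then $\eta$ is rapidly decreasing and $0\le\zeta\le\delta^2/2$. By (F3), both $\eta(L)$ and $\zeta(L)$ enlarge supports by at most $\delta$. Recall also that a function in the domain of every power of $L$ is smooth, by elliptic regularity.

### 5.1. Finiteness of $S_m(a,\tau)$ implies (1.2)

Here we assume only (1.1). Fix $x$, and let $V=V(x,1)$, $f=(1-r)_+$ and $u=\eta(L)f\in C_c^\infty(B(x,2))$.

By (F1), $V(y,1)$ is comparable to $V$ for $y\in B(x,2)$. Lemma 5, applied to $\eta$ and $\lambda^j\eta$, gives $|u|+|D^mu|\le C$. Hence $\|D^mu\|_p^p+\tau\|u\|_p^p\le CV$. On the other hand,
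$$\int_{B(x,1)}|u|\ge\langle u,f\rangle_{L^2}\ge\|f\|_2^2-\frac{\delta^2}2\|\nabla f\|_2^2\ge\frac18V(x,1/2)\ge cV .$$
Normalizing $u$ and applying Jensen's inequality on $B(x,1)$, we obtain
$$S_m(a,\tau)\ge V\,\Phi(cV^{-q/p}).$$
The right side tends to infinity as $V\to0$. So (1.2) holds if $S_m(a,\tau)<\infty$.

### 5.2. The lower bound

Assume (1.2). Fix $x\in M$ and $\rho\in(0,1)$, and put $J=J(x,\rho)$. Define the field
$$F=r^{-m}\theta(r)^{1-q}\,\xi\,\mathbf 1_{\{\rho<r<1\}} .$$
Then $|F|\le Cr^{-m}$ and $\|F\|_p^p=J$. Proposition 7 gives $TF(x)=\gamma J+O(1)$.

Let $y\in B(x,\rho)$. For $t\le\rho^2$ use $\|Q_tF\|_\infty\le Ct^{-\ell/2}\rho^{-m}$, and for $t>\rho^2$ use the gradient bound in Lemma 6. This gives
$$|TF(y)-TF(x)|\le C\rho^{-m}\int_0^{\rho^2}t^{m/2-1}dt+C\rho\int_{\rho^2}^1t^{-3/2}dt\le C .$$
Hence
$$TF=\gamma J+O(1)\quad\text{on }B(x,\rho). \tag{5.1}$$

We next find $u\in C_c^\infty(M)$ with $D^mu$ close to $F$. If $\ell=0$, let $f_0=F$. If $\ell=1$, let
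$$f_0=\int_{\max(r,\rho)}^1s^{-m}\theta(s)^{1-q}\,ds\ \text{ on }B(x,1),\qquad f_0=0\ \text{ elsewhere};$$
this function is Lipschitz. In both cases $\nabla^\ell f_0=F$. On $B(x,1)$ we have $|f_0|\le Cr^{-2j}$ if $j\ge1$, and $|f_0|\le C\log(1/r)$ if $j=0$.

By density, choose $f\in C_c^\infty(B(x,2))$ with
$$\|f-f_0\|_{2n}+\|\nabla^\ell f-F\|_{2n}\le1 .$$
Then $\|f\|_b\le C_b$ for $1\le b<p$. If $j=0$, also $\|f\|_p\le C$. Set
$$u=\zeta(L)^jf\in C_c^\infty(B(x,3)).$$
We have $L^ju=(1-\eta(L))^jf$, and $(1-\eta)^j-1$ is rapidly decreasing. By Lemma 5,
$$D^mu=F+F_1,\qquad \operatorname{supp}F_1\subset B(x,3),\qquad \|F_1\|_{2n}\le C. \tag{5.2}$$

We claim that $\|u\|_p\le C$. This is clear if $j=0$. If $j\ge1$, the function
$$\zeta(\lambda)^j-\frac1{\Gamma(j)}\int_0^1t^{j-1}e^{-t\lambda}dt$$
is rapidly decreasing. Indeed, both terms are bounded, and for $\lambda\ge1$ both equal $\lambda^{-j}$ up to a rapidly decreasing error. By Lemma 5,
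$$u=\frac1{\Gamma(j)}\int_0^1t^{j-1}P_tf\,dt+O(1).$$
The integral is bounded in $L^p$ by (2.4), applied with $b'=p$ and $b<p$ close to $p$. Since $u$ is supported in $B(x,3)$, the claim follows.

By (2.5), $K(y,\cdot)$ is bounded in $L^{2n/(2n-1)}$ uniformly in $y$, so $|TF_1|\le C$. Now (2.6), (5.1) and (5.2) give
$$u\ge\gamma J-C\quad\text{on }B(x,\rho).$$
Likewise $|F|^{p-1}\le Cr^{m-n}\mathbf 1_{B(x,1)}$ is bounded in $L^{2n/(2n-1)}$. From
$$|F+F_1|^p\le|F|^p+C|F|^{p-1}|F_1|+C|F_1|^p$$
we obtain $\|D^mu\|_p^p+\tau\|u\|_p^p\le J+C_1$ for a constant $C_1\ge1$.

Thus $\tilde u=(J+C_1)^{-1/p}u$ is admissible in the definition of $S_m(a,\tau)$. On $B(x,\rho)$, Bernoulli's inequality gives
$$|\tilde u|^q\ge\frac{(\gamma J-C)_+^q}{(J+C_1)^{q-1}}\ge\gamma^qJ-C' .$$
Since $e^t\le C(1+\Phi(t))$ and $c\rho^n\le V(x,\rho)\le C$, (3.6) yields
$$1+S_m(a,\tau)\ge c\int_{B(x,\rho)}e^{\beta|\tilde u|^q}\ge c\,\rho^ne^{\beta\gamma^qJ}\ge c\,e^{I(x,\rho)} .$$
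Taking the supremum over $x$ and $\rho$ and using (3.8) proves the lower bound, including the case $I=\infty$. ∎

## 6. Proofs of Theorem 1 and its corollaries

**Proof of Theorem 1.** Sections 4 and 5.2 prove (1.3). Section 5.1 shows that $S_m(a,\tau)<\infty$ implies (1.2).

The condition $\mathcal D(a)<\infty$ also implies (1.2). Indeed, $\theta(x,r)\le a/2$ whenever $2V(x,1)/(ab_n)\le r^n\le1$, and so
$$\mathcal D(a)\ge\frac a{2n}\log\frac{ab_n}{2V(x,1)}. \tag{6.1}$$

Under (1.2), $\theta$ is bounded above and below for radii at most $1$, so $c\,\mathcal D(a)\le I\le C\,\mathcal D(a)$. The equivalence now follows from (1.3). ∎

**Proof of Corollary 2.** Write $\Theta=\Theta(M)$. If $a<\Theta$, then $\theta(x,r)\ge a$ for all $x$ and all $r$ below a fixed radius. Hence $\mathcal D(a)<\infty$.

Let $a>\Theta$. By (F1), $\inf_x\theta_\kappa(x,\rho)$ increases to $\Theta$ as $\rho\downarrow0$. So for each $\rho\in(0,1)$ there is $x$ with $\theta_\kappa(x,\rho)\le(a+\Theta)/2$. Then $\theta(x,r)\le(a+\Theta)/2+Cr$ for $r\in[\rho,1]$, and
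$$\mathcal D(a)\ge\frac{a-\Theta}2\log\frac1\rho-C .$$
Letting $\rho\to0$ gives $\mathcal D(a)=\infty$. Now apply Theorem 1. ∎

**Proof of Corollary 3.** We use the harmonic radius estimate of Anderson and Cheeger [AC]. There are $r_0$ and $C$, depending only on $n,\kappa,i_0$, such that every ball $B(x,r_0)$ carries coordinates in which
$$g_{il}(x)=\delta_{il},\qquad \tfrac14(\delta_{il})\le(g_{il})\le4(\delta_{il}),\qquad [g_{il}]_{C^{1/2}}\le C .$$
Comparing lengths and volumes in these coordinates gives, after enlarging $C$,
$$\theta(x,r)\ge1-Cr^{1/2}\qquad(x\in M,\ 0<r\le1). \tag{6.2}$$
Thus $\mathcal D(1)\le C(n,\kappa,i_0)$. By (6.1), this also gives (1.2) with $v=v(n,\kappa,i_0)$. Theorem 1 now gives the stated bound. Sharpness follows from Corollary 2, since $\Theta(M)\le1$. ∎

## 7. Proof of Proposition 4

Start with hyperbolic space and a sequence of disjoint congruent balls. Modify the metric in the same way on a compact subset of each ball, so that the $i$-th ball contains a Euclidean ball of radius $6$, with centre $z_i$. We insert a smoothed cone at each $z_i$.

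Let
$$a_i=\Theta\Big(1-\frac1{2i}\Big),\qquad c_i=a_i^{1/(n-1)},$$
and let $\epsilon_i\in(0,1)$ tend to $0$. Fix a smooth, concave, nondecreasing function $\psi$ on $[0,\infty)$ such that $\psi(t)=t$ near $0$ and $\psi$ is constant on $[1,\infty)$. Put
$$\varphi_i(\varrho)=c_i\varrho+(1-c_i)\,\epsilon_i\,\psi(\varrho/\epsilon_i).$$
Since $\varphi_i''\le0$ and $0<\varphi_i'\le1$, the complete metric $d\varrho^2+\varphi_i^2g_{S^{n-1}}$ on $\mathbb R^n$ has nonnegative sectional curvature. Its asymptotic volume ratio is $a_i$. By Bishop–Gromov, all its balls have volume ratio at least $a_i$.

Use this metric on $\{\varrho\le4\}$ around $z_i$. On $4\le\varrho\le5$, interpolate between $\varphi_i(\varrho)$ and $\varrho$ with a fixed cutoff. The resulting manifold $M$ is bi-Lipschitz to hyperbolic space. It is therefore complete, satisfies (1.2), and has positive Cheeger constant. Its curvature is nonnegative on the balls $B(z_i,4)$ and uniformly bounded outside the balls $B(z_i,1)$, so (1.1) holds.

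For $0<r\le1$, with $C$ independent of $i$, we have:

1. $\theta(x,r)\ge1-Cr$ if $d(x,z_i)\ge3$ for all $i$. In this region the metric is uniformly Lipschitz in charts of uniform size.
2. $\theta(x,r)\ge\max(a_i,\,1-Cr/\epsilon_i)$ if $d(x,z_i)<3$. The first bound comes from the model cone. The second holds because, in Cartesian coordinates, the metric is uniformly equivalent to the Euclidean one and is $(C/\epsilon_i)$-Lipschitz.
3. $\theta(z_i,r)\le a_i+C\epsilon_i/r$ if $r\ge\epsilon_i$, because $\varphi_i(\varrho)\le c_i\varrho+\epsilon_i$.

Items 1 and 2 give $\Theta(M)\ge\Theta$. Letting $i\to\infty$ in item 3 gives $\Theta(M)\le\Theta$. Integrating the three bounds against $dr/r$ yields
$$\sup_i\frac\Theta{2i}\log\frac1{\epsilon_i}-C\ \le\ \mathcal D(\Theta)\ \le\ \sup_i\frac\Theta{2i}\log\frac1{\epsilon_i}+C .$$

Take $\epsilon_i=e^{-i}$ for $M_1$ and $\epsilon_i=e^{-i^2}$ for $M_2$. Then $\mathcal D(\Theta)$ is finite on $M_1$ and infinite on $M_2$. Theorem 1 gives the assertions about $S_m(\Theta,\tau)$.

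Finally, in both cases item 3 gives $\theta(z_i,\sqrt{\epsilon_i})\le1-\frac1{2i}+C\sqrt{\epsilon_i}$. For large $i$ this is incompatible with any bound of the form (6.2). Hence both manifolds have zero injectivity radius. ∎
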